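\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\rd}{\widetilde{\bbr^d}}
\newcommand{\zi}{\zeta^\infty}
\newcommand{\zd}{\zeta^\Delta}
\newcommand{\lp}{\underline{p}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
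\newcommand{\rosi}[2]{[\![#1,#2[\![}
\newcommand{\csi}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{The Symbol of a Semimartingale with Killing:\\ Existence without Regularity, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic symbol of a semimartingale with killing is known to exist when the four characteristics have locally bounded, finely continuous densities. We prove that it exists at almost every time for every semimartingale with killing. In the Markov case it therefore exists outside a set of potential zero, and this is best possible. For Hunt semimartingales, the singular parts of the characteristics are carried by the set where the symbol blows up. Finally, a Hunt process whose symbol is finite outside a semipolar set is a semimartingale if and only if the symbol is integrable along its paths.
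\end{abstract}

\section{Introduction}

Consider a L\'evy process $Z$ in $\bbr^d$, started at zero and killed at an independent exponential time $\zeta$ of rate $a\geq 0$. Then $\bbe(e^{iZ_t'\xi};t<\zeta)=e^{-t\psi_\Theta(\xi)}$, where $\Theta=(a,\ell,Q,N)$ is the L\'evy quadruple and
\begin{equation}\label{lk}
 \psi_\Theta(\xi)=a-i\ell'\xi+\frac12\xi'Q\xi-\int_{y\neq0}\big(e^{iy'\xi}-1-iy'\xi\,\chi(y)\big)\,N(dy).
\end{equation}
So $\Theta$ can be recovered by differentiating at $t=0$. For a process $X$ started at $x$, the corresponding derivative is the \emph{probabilistic symbol}
\begin{equation}\label{symbol}
 p(x,\xi)=\lim_{h\downarrow0}\frac{1-\bbe^x\big(e^{i(X_{h\wedge\sigma}-x)'\xi};\,h\wedge\sigma<\zeta\big)}{h},
\end{equation}
where $\sigma$ is the exit time from a compact neighborhood of $x$.

This formula originates in work of Jacob \cite{jacob} and Schilling \cite{schilling} on Feller processes. Schnurr extended it to homogeneous diffusions with jumps \cite{indices} and then, by introducing a fourth characteristic, to processes with killing \cite{fourth}. Theorem 2.18 of \cite{fourth} shows that the limit \eqref{symbol} exists and has the form \eqref{lk} under three hypotheses: the characteristics are time integrals of functions of the state (the semimartingale is \emph{autonomous}), these functions are locally bounded, and they are finely continuous. The survey \cite{survey} states the result for continuous densities. Bentata and Cont \cite{bc} obtain conditional short-time expansions at a given time, under right-continuity and integrability conditions on the densities.

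We remove all three hypotheses, at the price of an exceptional set which cannot be avoided. We also determine to what extent the symbol governs the process.
\begin{enumerate}
\item Every semimartingale with killing has a conditional symbol at almost every time. It is the exponent \eqref{lk} of the absolutely continuous parts of the characteristics (Theorem \ref{thm:ae}). A Markov semimartingale thus has a symbol outside a set of potential zero (Theorem \ref{thm:markov}).
\item For a Hunt semimartingale, the remaining singular parts grow only on the set where the difference quotients in \eqref{symbol} tend to infinity (Theorem \ref{thm:singular}).
\item If this set is semipolar for a Hunt process, then the process is a semimartingale exactly when the symbol is integrable along its paths, and in that case it is autonomous (Theorem \ref{thm:converse}).
\end{enumerate}
At a prescribed point some hypothesis is needed. Proposition \ref{prop:point} gives a criterion which contains the theorem of \cite{fourth}.

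The converse question has been studied by Rickelhoff \cite{rickelhoff}, who works within the class of Hunt semimartingales and singles out the It\^o processes (the conservative autonomous ones) by the existence of the symbol. We have not compared the technical hypotheses of \cite{rickelhoff} with ours, and we claim no priority for the statement that a Hunt semimartingale with a symbol at every point is an It\^o process. Theorem \ref{thm:singular} goes further because it assumes nothing about the symbol. Theorem \ref{thm:converse} does so because the semimartingale property is part of its conclusion.

The methods have classical sources. Lemma \ref{lem:diff} is a differentiation theorem of the kind found in Airault and F\"ollmer \cite{af} and in Akcoglu and Krengel \cite{ak}; we include a direct proof of the version we need. That absolutely continuous characteristics of a strong Markov semimartingale have densities depending only on the state is due to \c{C}inlar, Jacod, Protter and Sharpe \cite{cjps}. Statements 2 and 3 are modeled on de la Vall\'ee Poussin's decomposition theorem and on the Vitali--Carath\'eodory proof that an everywhere differentiable function with integrable derivative is absolutely continuous \cite{saks}.

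Our notation is that of \cite{js} and \cite{fourth}. Filtrations satisfy the usual conditions, and $H\bullet V$ denotes an integral process. The cut-off function $\chi$ is bounded, Borel, compactly supported and equal to one near zero. We write $B_r(x)$ for a closed ball and $m$ for the measure $dt\otimes\bbp$.

Section 2 contains the definitions and the results. The examples in Section 3 show that the results are sharp. All proofs are given in Section 4.

\section{Definitions and Main Results}

As in \cite{fourth}, the state space is $\rd=\bbr^d\cup\{\infty,\Delta\}$, where $\bbr^d\cup\{\infty\}$ is the one-point compactification and $\Delta$ is isolated. Both extra points are unchanged by translations. Unless stated otherwise, functions on $\bbr^d$ are extended by zero; this applies in particular to $e_\xi(y):=e^{iy'\xi}$.

Let $\bbd$ be the set of c\`adl\`ag paths $\omega$ in $\rd$ for which $\infty$ and $\Delta$ are absorbing, and such that for $t>0$ we have $\omega(t)=\infty$ if and only if $\omega(t-)=\infty$. It is a Borel subset of the Skorokhod space. (Transitions from $\infty$ to $\Delta$, which \cite{fourth} permits, do not affect the symbol on $\bbr^d$.) A \emph{process with killing} is an adapted process $X$ with paths in $\bbd$ and $X_0\in\bbr^d$. Its hitting times of $\infty$ and $\Delta$ are $\zi$ and $\zd$, and $\zeta:=\zi\wedge\zd$. Put
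\[
 L_t:=1_{\{X_t=\Delta\}},\qquad \widehat X_t:=\begin{cases}X_t,&t<\zd,\\ X_{\zd-},&t\geq\zd.\end{cases}
\]
The times $\tau_n:=n\wedge\inf\{t:\|\widehat X_t\|>n\}$ announce $\zi$. A property is said to hold \emph{on $\rosi{0}{\zi}$} if it holds after stopping at each $\tau_n$.

\begin{definition}[cf.\ \cite{fourth}]
A process with killing is a \emph{generalized semimartingale} if $\widehat X$ is a semimartingale on $\rosi{0}{\zi}$. Its \emph{characteristics} $(A,B,C,\nu)$ consist of the compensator $A$ of $L$ and the characteristics $(B,C,\nu)$ of $\widehat X$. A family $(X,\bbp^x)_{x\in\bbr^d}$ of generalized semimartingales with $\bbp^x(X_0=x)=1$ is \emph{autonomous} if there is a Borel family of L\'evy quadruples $(a,\ell,Q,N)(y)$, the \emph{differential characteristics}, such that under every $\bbp^x$
\begin{equation}\label{aut}
 dA_t=a(X_t)\,dt,\quad dB_t=\ell(X_t)\,dt,\quad dC_t=Q(X_t)\,dt,\quad \nu(dt,dy)=N(X_t,dy)\,dt.
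\end{equation}
\end{definition}

The use of $\widehat X$ fixes the decomposition of \cite{fourth}, which is not unique from $\zd$ on. Otherwise a jump at the killing time could enter $\nu$ without being visible in $X$.

For a quadruple put $\norm{\Theta}:=a+\sum_j|\ell^j|+\tr Q+\int(1\wedge\norm y^2)\,N(dy)$. The map $\Theta\mapsto\psi_\Theta$ is a bijection onto the continuous negative definite functions, and this class is closed under locally uniform limits (see \cite{bf}). There is a constant $c=c(d,\chi)$ such that, with $c_R:=c(1+R^2)$,
\begin{equation}\label{bounds}
 \sup_{\norm\xi\leq R}\abs{\psi_\Theta(\xi)}\leq c_R\norm\Theta,\qquad \norm\Theta\leq c\sup_{\norm\xi\leq1}\abs{\psi_\Theta(\xi)}.
\end{equation}
The first bound is Taylor's formula. For the second, average $\re\psi_\Theta$ over the unit ball to control $a$, $Q$ and $N$, and then evaluate at the unit vectors to control $\ell$.

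For a generalized semimartingale define, on $\rosi0\zi$, the predictable increasing process
\[
 V:=A+\sum_j\operatorname{Var}(B^j)+\tr C+(1\wedge\norm y^2)*\nu .
\]
It is constant after $\zd$. By the disintegration of \cite[II.2.9]{js}, the four characteristics have a predictable density $\Theta_t$ with respect to $dV_t$, and we may take $\norm{\Theta_t}=1$. Write $\phi_t:=\psi_{\Theta_t}$. The Lebesgue decomposition of $\bbp\otimes dV$ with respect to $m$, on the predictable $\sigma$-field, gives a finite predictable $v\geq0$ and a predictable $m$-null set $\Lambda$ with
\[
 V_t=\int_0^tv_s\,ds+V_t^\perp,\qquad V^\perp=1_\Lambda\bullet V.
\]
This is also the pathwise Lebesgue decomposition. Hence the absolutely continuous parts of the characteristics have the density $v_t\Theta_t$, whose exponent is
\[
 q_t(\xi):=v_t\,\phi_t(\xi).
\]
The singular parts vanish if and only if $V^\perp=0$.

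\begin{definition}
Let $P$ be a law on $\bbd$ with starting point $x\in\bbr^d$. Let $\ck(x,r)$ consist of $\bbr^d$ and all compact sets containing $B_r(x)$. For $K\in\ck(x,r)$ put $\sigma_K:=\inf\{t:\omega(t)\notin K\}$ and
\[
 \lambda^K_h(P,\xi):=\frac1h\Big(1-\int e_\xi\big(\omega(h\wedge\sigma_K)-x\big)\,P(d\omega)\Big).
\]
We say that $P$ has the \emph{uniform symbol} $p(\cdot)$ if, for all $r,R>0$,
\begin{equation}\label{unif}
 \lim_{h\downarrow0}\ \sup_{K\in\ck(x,r)}\ \sup_{\norm\xi\leq R}\abs{\lambda^K_h(P,\xi)-p(\xi)}=0.
\end{equation}
\end{definition}

The symbol of \cite{fourth} only requires convergence, to the same limit, for each $\xi$ and each compact neighborhood $K$. The choice $K=\bbr^d$ in \eqref{unif} means that no stopping is needed.

\begin{theorem}\label{thm:ae}
Let $X$ be any generalized semimartingale, and let $P_t(\omega,\cdot)$ be a regular conditional distribution of $(X_{t+s})_{s\geq0}$ given $\cf_t$. For Lebesgue-almost every $t$, almost surely on $\{t<\zeta\}$, the law $P_t(\omega,\cdot)$ has the uniform symbol $q_t(\omega,\cdot)$.
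\end{theorem}

By a \emph{Markov process} we mean a Borel family $(\bbp^x)_{x\in\rd}$ of laws on $\bbd$, with $\bbp^x(X_0=x)=1$, for which the coordinate process $X$ is time-homogeneous Markov with respect to the usual augmentation of its filtration. It is called a generalized semimartingale if it is one under each $\bbp^x$, $x\in\bbr^d$. A Borel set $F\subseteq\bbr^d$ has \emph{potential zero} if $\bbe^x\int_0^\infty1_F(X_t)\,dt=0$ for all $x$.

\begin{theorem}\label{thm:markov}
Let $X$ be a Markov process and a generalized semimartingale. Let $G$ be the set of $x\in\bbr^d$ for which $\bbp^x$ has a uniform symbol $p(x,\cdot)$. Then $G$ is Borel and $\bbr^d\setminus G$ has potential zero. There is a Borel family of L\'evy quadruples $(a,\ell,Q,N)(x)$, equal to zero off $G$, such that for $x\in G$
\[
 p(x,\xi)=a(x)-i\ell(x)'\xi+\frac12\xi'Q(x)\xi-\int_{y\neq0}\big(e^{iy'\xi}-1-iy'\xi\,\chi(y)\big)\,N(x,dy).
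\]
Under every $\bbp^x$, the absolutely continuous parts of the characteristics are given by the right-hand sides in \eqref{aut}.
\end{theorem}

In particular, for an autonomous Markov semimartingale the formula of \cite[Theorem 2.18]{fourth} holds outside a set of potential zero, with no condition on the differential characteristics. At an individual point we have the following criterion, which does not need the Markov property.

\begin{proposition}\label{prop:point}
Let $X$ be autonomous, and let $q(y,\cdot)$ be the exponent of its differential characteristics at $y$. Fix $x$, $\xi$ and a compact neighborhood $K$ of $x$, and put $\sigma=\sigma_K$. Suppose that
\begin{equation}\label{ui}
 \lim_{k\to\infty}\limsup_{h\downarrow0}\frac1h\,\bbe^x\int_0^{h\wedge\sigma}\big(\abs{q(X_s,\xi)}-k\big)^+ds=0.
\end{equation}
Then the limit \eqref{symbol} exists if and only if $h^{-1}\bbe^x\int_0^{h\wedge\sigma}q(X_s,\xi)\,ds$ converges as $h\downarrow0$, and the two limits agree.
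\end{proposition}

Local boundedness implies \eqref{ui}. If moreover $s\mapsto q(X_s,\xi)$ is a.s.\ right-continuous at zero, then the averages tend to $q(x,\xi)$. This is the theorem of \cite{fourth}; see Example \ref{ex:sharp} for the meaning of its continuity hypothesis.

We turn to the converse direction. A \emph{Hunt process} is a strong Markov process as above such that $X_{T_n}\to X_T$ a.s.\ in $\rd$ whenever bounded stopping times $T_n$ increase to $T$. Every Feller process is of this kind once its cemetery is split into $\infty$ and $\Delta$ as in \cite{cfy,fourth}. For any Hunt process define the \emph{lower symbol} and the \emph{blow-up set} by
\[
 \lp(x,\xi):=\liminf_{h\downarrow0}\big|\lambda_h^{B_1(x)}(\bbp^x,\xi)\big|,\qquad
 S:=\{x\in\bbr^d:\lp(x,\xi)=\infty\text{ for some }\xi\in\bbq^d\}.
\]
Both are Borel, since by right-continuity $h$ may be restricted to the rationals. Where the symbol exists we have $\lp=|p|$ and $x\notin S$.

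\begin{theorem}\label{thm:singular}
Let $X$ be a Hunt process and a generalized semimartingale. Then $V^\perp=1_S(X)\bullet V$ under every $\bbp^x$. Thus, with the quadruple of Theorem \ref{thm:markov},
\[
 A_t=\int_0^ta(X_s)\,ds+\int_0^t1_S(X_s)\,dA_s,
\]
and likewise for $B$, $C$ and $\nu$. In particular, $X$ is autonomous if and only if $1_S(X)\bullet V=0$ under every $\bbp^x$.
\end{theorem}

We call a Borel set $F$ \emph{semipolar} if for each $x$ there are stopping times $R_1,R_2,\dots$ such that $\{t:X_t\in F\}\subseteq\{R_1,R_2,\dots\}$ $\bbp^x$-a.s. Sets which are semipolar in the sense of potential theory have this property; see \cite[II.3.4]{bg} and its proof.

\begin{theorem}\label{thm:converse}
Let $X$ be a Hunt process whose blow-up set is semipolar, for instance one which has a symbol at every point. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a generalized semimartingale.
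\item[(b)] $X$ is an autonomous semimartingale.
\item[(c)] For all $x\in\bbr^d$ and $\xi\in\bbq^d$, $\bbp^x$-a.s., $\int_0^t\lp(X_s,\xi)\,ds<\infty$ for all $t<\zi$.
\end{enumerate}
In this case the differential characteristics are those of Theorem \ref{thm:markov}.
\end{theorem}

\begin{corollary}\label{cor:bounded}
A Hunt process is an autonomous semimartingale with locally bounded differential characteristics if and only if $\lp$ is locally bounded on $\bbr^d\times\bbr^d$.
\end{corollary}

\begin{remarks}
(a) Corollary 2.14 of \cite{fourth} shows that a Feller process is autonomous if the test functions lie in the domain of its generator. Corollary \ref{cor:bounded} applies to all Hunt processes and requires no uniformity in the passage $h\downarrow0$.

(b) Taking $\xi=0$ and $K=\bbr^d$ in \eqref{unif} gives $\bbp^x(\zeta\leq h)/h\to a(x)$ for $x\in G$. So outside a set of potential zero the total rate of leaving $\bbr^d$ is the density of the fourth characteristic, even when explosions occur.

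(c) A set of potential zero is null for every invariant measure. It is Lebesgue null if $X$ has strictly positive transition densities.
\end{remarks}

\section{Complementary Results and Examples}

\begin{example}[The exceptional set is optimal]\label{ex:sharp}
Let $d=1$, let $\chi$ vanish outside $[-1,1]$, and let $D\subseteq\bbr$ be Borel. Let $X$ move to the right at unit speed. At the times of a Poisson process of rate one, let it jump by $+2$ if $X_{t-}\in D$ and by $-2$ otherwise. This is an autonomous Hunt process with
\[
 q(x,\xi)=-i\xi+1-\cos2\xi-i\big(2\cdot1_D(x)-1\big)\sin2\xi .
\]
Since $X_t\in x+t+2\mathbb Z$ and $\bbp^x(X_t=x+t)\geq e^{-t}$, the Borel sets of potential zero are exactly the Lebesgue null sets. With probability $1-O(h)$ there is no jump before time $h$. By Proposition \ref{prop:point}, the symbol exists at $x$ if and only if $\abs{D\cap[x,x+h]}/h$ converges as $h\downarrow0$.

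Given a null set $F$, a classical construction (cf.\ \cite{goffman}) makes this fail at every point of $F$. Choose open sets $O_0\supseteq O_1\supseteq\dots\supseteq F$, with $O_0$ of finite measure, such that
\[
 \int_{O_{k+1}\cap\,]\alpha,\beta[}\frac{dz}{\beta-z}\leq\frac14\qquad\text{for every component }]\alpha,\beta[\text{ of }O_k .
\]
This is possible by outer regularity. Then $\abs{O_{k+1}\cap\,]x,\beta[}\leq(\beta-x)/4$ for $x\in\,]\alpha,\beta[$, and $\abs{O_k}\to0$. Put $D:=\bigcup_k(O_{2k}\setminus O_{2k+1})$. For $x\in F$, let $\beta_k$ be the right endpoint of the component of $O_k$ containing $x$, so that $\beta_k\downarrow x$. The proportion of $]x,\beta_k[$ covered by $D$ is at least $3/4$ for even $k$ and at most $1/4$ for odd $k$. Hence the exceptional set in Theorem \ref{thm:markov} can contain any prescribed set of potential zero.

In this example $a$, $\ell$, $Q$ and $n=\int(1\wedge y^2)N(\cdot,dy)$ are all constant. The fine continuity in \cite[Theorem 2.18]{fourth} is formulated for $n$. It must therefore be understood as a condition on the kernel $N$, which is how the proof there uses it.
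\end{example}

\begin{example}[Semipolar cannot be replaced by potential zero]
Let $X$ be reflecting Brownian motion on $[0,\infty[$, and make the negative points absorbing. The symbol is $\xi^2/2$ for $x>0$. Since $\bbe^0X_{h\wedge\sigma}\sim\sqrt{2h/\pi}$, we have $S=\{0\}$. This set has potential zero, and it carries the singular part of $B$, which is the local time. Conditions (a) and (c) of Theorem \ref{thm:converse} hold, but (b) fails.
\end{example}

\begin{example}[Integrability is not automatic]
Let $f(s)=s^2\sin(s^{-2})$ with $f(0)=0$, and let
\[
 X_t=\big(x^1+t,\ x^2+f(x^1+t)-f(x^1)\big).
\]
This Feller process on $\bbr^2$ has the symbol $-i(\xi^1+f'(x^1)\xi^2)$ at every point. For $x^1\leq0$ its deterministic path is not of locally finite variation, so it is not a semimartingale. See \cite{dethunt} for another deterministic Hunt process which is not a semimartingale.
\end{example}

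\begin{example}[Quasi-left continuity is needed]
For $x\in[0,1[$ let $X_t$ be the fractional part of $x+t$, and make all other points absorbing. This strong Markov semimartingale has the symbol $-i\xi1_{[0,1[}(x)$ at every point. It jumps at deterministic times, so it is not autonomous.
\end{example}

\section{Proofs of the Main Results}

\begin{lemma}\label{lem:mart}
Let $X$ be a generalized semimartingale and $Y:=e_\xi(X)$. Then
\[
 M:=Y+\big(Y_-\phi(\xi)\big)\bullet V
\]
is a local martingale on $\rosi0\zi$. Moreover, $\abs{Y_-}=1$ holds $dV$-a.e.
\end{lemma}

\begin{proof}
Put $\widehat Y:=e_\xi(\widehat X)$. By \cite[II.2.42]{js}, the process $\widehat Y+(\widehat Y_-\phi(\xi))\bullet V-\widehat Y_-\bullet A$ is a local martingale. The process $\widehat Y$ does not jump at $\zd$ and is constant afterwards, so $Y=\widehat Y-\widehat Y_-\bullet L$. Subtract the local martingale $\widehat Y_-\bullet(L-A)$. It remains to note that $\widehat Y_-=Y_-$ on $\csi0\zd\cap\rosi0\zi$, and that this set carries $dV$.
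\end{proof}

Let $\ck_0$ be the countable family consisting of $\bbr^d$ and all finite unions of closed dyadic cubes.

\begin{lemma}\label{lem:count}
For continuous $p$, condition \eqref{unif} is unchanged if $h$ is restricted to dyadic rationals, $\xi$ to $\bbq^d$, $K$ to $\ck_0\cap\ck(x,r)$, and $r,R$ to the rationals.
\end{lemma}

\begin{proof}
The quantity $\lambda_h^K(P,\xi)$ is continuous in $\xi$ and right-continuous in $h$. For compact $K$, let $K_j$ be the union of the closed dyadic cubes of side $2^{-j}$ which meet $K$. Then $K_j\downarrow K$, and hence $\sigma_{K_j}\downarrow\sigma_K$. Right-continuity of the paths gives $\lambda_h^{K_j}(P,\xi)\to\lambda_h^K(P,\xi)$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $W$ be a predictable increasing process with $W_0=0$ and $\bbe W_\infty<\infty$. Let $dW=w\,dt+dW^\perp$ be its Lebesgue decomposition. Then for almost every $t$, almost surely,
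\[
 \limsup_{h\downarrow0,\ h\text{ dyadic}}\frac1h\,\bbe(W_{t+h}-W_t\mid\cf_t)\leq w_t .
\]
\end{lemma}

\begin{proof}
For an integrable increasing process $U$ with $U_0=0$, let $D_hU$ be the optional projection of $t\mapsto(U_{t+h}-U_t)/h$. Let $U^*$ be the supremum of $D_hU$ over dyadic $h>0$. We first show that
\begin{equation}\label{max}
 m(U^*>\gamma)\leq\bbe U_\infty/\gamma\qquad(\gamma>0).
\end{equation}
Fix $k$, and put $\delta=2^{-k}$ and $E_k:=\bigcup_{1\leq j\leq k2^k}\{D_{j\delta}U>\gamma\}$. Fix $r\in[0,\delta[$ and consider the grid $\{r,r+\delta,r+2\delta,\dots\}$. Let $T_1$ be the first grid time in $E_k$, and let $h_1$ be the least $j\delta$ with $(D_{j\delta}U)_{T_1}>\gamma$. Let $T_2$ be the first grid time in $E_k$ which is at least $T_1+h_1$, and continue in this way.

The intervals $[T_i,T_i+h_i[$ are disjoint and cover all grid times in $E_k$. The pair $(T_i,h_i)$ takes countably many values, and $\{T_i=t,h_i=h\}\in\cf_t$. Therefore
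\[
 \gamma\,\bbe(h_i;T_i<\infty)\leq\bbe(U_{T_i+h_i}-U_{T_i};T_i<\infty).
\]
Summing over $i$ gives $\gamma\delta\sum_{j\geq0}\bbp((r+j\delta,\cdot)\in E_k)\leq\bbe U_\infty$. Integration over $r$ yields $\gamma\,m(E_k)\leq\bbe U_\infty$, and $k\to\infty$ proves \eqref{max}.

The measure $\bbp\otimes dW^\perp$ is carried by a predictable $m$-null set. The finite unions of rectangles $]s,s']\times F$ with $F\in\cf_s$ form a ring generating the predictable $\sigma$-field on $]0,\infty[\times\Omega$. So, given $\varepsilon>0$, there are a set $E$ in this ring and a finite linear combination $g$ of indicators of such rectangles with
\[
 m(E)<\varepsilon,\qquad \bbe\int1_{E^c}\,dW^\perp<\varepsilon,\qquad\int\abs{w-g}\,dm<\varepsilon.
\]
Define $dU:=\abs{w-g}\,dt+1_{E^c}\,dW^\perp$, so that $\bbe U_\infty<2\varepsilon$. Let $t$ differ from the finitely many endpoints of the rectangles. For all sufficiently small $h$, the processes $g$ and $1_E$ are constant on $[t,t+h]$ and $\cf_t$-measurable there. Consequently
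\[
 W_{t+h}-W_t\leq hg_t+U_{t+h}-U_t\qquad\text{on }\{(t,\cdot)\notin E\}.
\]
It follows that $\limsup_hD_hW\leq g+U^*$ holds $m$-a.e.\ outside $E$. By \eqref{max} and Markov's inequality,
\[
 m\big(\limsup_hD_hW>w+2\gamma\big)\leq\varepsilon+3\varepsilon/\gamma .
\]
Let $\varepsilon\downarrow0$ and then $\gamma\downarrow0$, and apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
\emph{Step 1: localization.} Put $V:=\infty$ on $\rosi\zi\infty$. Fix $n$ and let $T:=n\wedge\inf\{t:V_t\geq n\}$. The set $\rosi T\infty$ is predictable, so $T$ is a predictable time. We have $0<T\leq\zi$, and the events $\{t<T\}$ exhaust $\{t<\zi\}$ as $n\to\infty$. It therefore suffices to work on $\{t<T\wedge\zeta\}$, with $R$ and $r$ fixed.

Write $\norm f_R:=\sup_{\norm\xi\leq R}\abs{f(\xi)}$ and $\bar q_s:=q_s1_{\{s<T\}}$. The process
\[
 W:=1_{\rosi T\infty}+1_{\rosi0T}\bullet V^\perp
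\]
is bounded, predictable, increasing and purely singular. By Lemma \ref{lem:diff}, for a.e.\ $t$ we have a.s., along dyadic $h\downarrow 0$,
\begin{equation}\label{one}
 \frac1h\,\bbe(W_{t+h}-W_t\mid\cf_t)\to0 .
\end{equation}
Let $(f_j)$ be dense in the space of continuous complex functions on $B_R(0)$. By \eqref{bounds}, the processes $\int_0^{t\wedge n}\norm{\bar q_s-f_j}_Rds$ are bounded, so Lemma \ref{lem:diff} applies to each of them. With the triangle inequality we obtain, for a.e.\ $t<n$, a.s.,
\begin{equation}\label{two}
 \limsup_h\frac1h\,\bbe\Big(\int_t^{t+h}\norm{\bar q_s-\bar q_t}_Rds\Bigm|\cf_t\Big)\leq2\inf_j\norm{\bar q_t-f_j}_R=0 .
\end{equation}
Fix $t$ for which \eqref{one} and \eqref{two} hold.

\emph{Step 2: optional sampling.} Fix a dyadic $h$, a set $K\in\ck_0$ and a rational $\xi\in B_R(0)$. Put $\rho:=(t+h)\wedge\inf\{s\geq t:X_s\notin K\}$. Let $(T_k)$ announce $T$. Since $T_k<T\leq\zi$, the process $M^{T_k}$ from Lemma \ref{lem:mart} is bounded by $1+c_Rn$, and it is a martingale. Apply optional sampling between $t$ and $\rho$, and let $k\to\infty$. Since
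\[
 \abs{Y_{\rho\wedge T_k}-Y_\rho}\leq2\cdot1_{\{T_k<t+h\}}\to2\cdot1_{\{T\leq t+h\}},
\]
dominated convergence gives, on $\{t<T\}$,
\[
 \Big|\bbe\Big(Y_\rho-Y_t+\int_{]t,\rho]}1_{\{s<T\}}Y_{s-}\phi_s(\xi)\,dV_s\Bigm|\cf_t\Big)\Big|\leq2\,\bbp(T\leq t+h\mid\cf_t).
\]
Split $dV=v\,ds+dV^\perp$, multiply by $e^{-iX_t'\xi}$, and put $U_s:=e_\xi(X_s-X_t)$. On $\{t<T\wedge\zeta\}$ we get
\begin{equation}\label{three}
 \Big|\bbe\Big(1-U_\rho-\int_t^\rho U_s\bar q_s(\xi)\,ds\Bigm|\cf_t\Big)\Big|\leq(2+c_R)\,\bbe(W_{t+h}-W_t\mid\cf_t).
\end{equation}

\emph{Step 3: a bound independent of $K$ and $\xi$.} Put
\[
 \eta_h:=2\wedge\Big((R+2/r)\sup_{t\leq s\leq t+h}\norm{X_s-X_t}\Big),
\]
where $\norm\infty=\norm\Delta=\infty$. Suppose that $B_r(X_t)\subseteq K$. Then $\abs{U_s1_{\{s<\rho\}}-1}\leq\eta_h$ for $s\in[t,t+h[$. Indeed, if the supremum is less than $r$, then $\rho=t+h$ and $\abs{U_s-1}\leq R\norm{X_s-X_t}$; otherwise $\eta_h=2$. Hence
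\[
 \Big|\int_t^\rho U_s\bar q_s(\xi)\,ds-h\bar q_t(\xi)\Big|\leq\int_t^{t+h}\norm{\bar q_s-\bar q_t}_Rds+h\norm{\bar q_t}_R\eta_h .
\]
Combining this with \eqref{three}, we find that a.s.\ on $\{t<T\wedge\zeta,\ B_r(X_t)\subseteq K\}$
\begin{align*}
 \abs{\lambda_h^K(P_t,\xi)-q_t(\xi)}\leq{}&\frac{2+c_R}h\,\bbe(W_{t+h}-W_t\mid\cf_t)
 +\frac1h\,\bbe\Big(\int_t^{t+h}\norm{\bar q_s-\bar q_t}_Rds\Bigm|\cf_t\Big)\\
 &+\norm{q_t}_R\,\bbe(\eta_h\mid\cf_t).
\end{align*}
Outside a single null set this holds for all the countably many $(h,K,\xi)$. The right-hand side does not depend on $K$ or $\xi$. It tends to zero by \eqref{one}, \eqref{two} and the fact that $\eta_h\downarrow0$ on $\{t<\zeta\}$. Lemma \ref{lem:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
By the approximations in Lemma \ref{lem:count}, membership in $G$ is a Cauchy condition on countably many Borel functions $x\mapsto\lambda^K_h(\bbp^x,\xi)$. So $G$ is Borel, and $p(\cdot,\xi)$ is Borel on $G$.

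Each $\lambda_h^{\bbr^d}(\bbp^x,\cdot)$ has the form \eqref{lk}, being the exponent of a killed compound Poisson process. Hence the locally uniform limit $p(x,\cdot)$ has this form as well. The map $\Theta\mapsto\psi_\Theta$ is an injective Borel map between standard Borel spaces, if $N$ is identified with the finite measure $(1\wedge\norm y^2)N(dy)$. By the Lusin--Souslin theorem its inverse is Borel, so the quadruple of $p(x,\cdot)$ is Borel in $x$.

Under $\bbp^x$, the Markov property allows us to take $P_t=\bbp^{X_t}$ in Theorem \ref{thm:ae}. Therefore
\begin{equation}\label{ident}
 X_t\in G\quad\text{and}\quad p(X_t,\cdot)=q_t\qquad m\text{-a.e.\ on }\rosi0\zeta .
\end{equation}
The first assertion says that $\bbr^d\setminus G$ has potential zero. By uniqueness in \eqref{lk}, the second identifies $v_t\Theta_t$ with $(a,\ell,Q,N)(X_t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
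By \eqref{ui}, the variable $\int_0^{h\wedge\sigma}\abs{q(X_s,\xi)}\,ds$ is integrable for small $h$. Also $h\wedge\sigma<\zi$. So the process $M^{h\wedge\sigma}$ from Lemma \ref{lem:mart} is dominated by an integrable variable, and it is a martingale. This gives
\begin{equation}\label{dynkin}
 \lambda_h^K(\bbp^x,\xi)=\frac1h\,\bbe^x\int_0^{h\wedge\sigma}e_\xi(X_s-x)\,q(X_s,\xi)\,ds .
\end{equation}
For every $k>0$, omitting the factor $e_\xi(X_s-x)$ changes the right-hand side by at most
\[
 k\,\bbe^x\sup_{s\leq h}\abs{e_\xi(X_s-x)-1}+\frac2h\,\bbe^x\int_0^{h\wedge\sigma}\big(\abs{q(X_s,\xi)}-k\big)^+ds .
\]
Let $h\downarrow0$ and then $k\to\infty$.
\end{proof}

The converse results rest on a stochastic version of the fact that a continuous function is decreasing if it has a nonincreasing step to the right of all but countably many points.

\begin{lemma}\label{lem:dini}
Let $Z$ be bounded, adapted and right-continuous, and let $R_1,R_2,\dots$ be stopping times. Assume the following.
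\begin{enumerate}
\item[(i)] $Z_T\leq\liminf_nZ_{T_n}$ a.s.\ whenever bounded stopping times $T_n$ increase to a bounded $T$.
\item[(ii)] For every bounded stopping time $T$ and every $\delta>0$ there is a stopping time $T'$ with $T\leq T'\leq T+\delta$ and $\bbe(Z_{T'}\mid\cf_T)\leq Z_T$, such that $T'>T$ a.s.\ on $\bigcap_k\{T\neq R_k\}$.
\end{enumerate}
Then $Z$ is a supermartingale.
\end{lemma}

\begin{proof}
Fix $s<t$, $F\in\cf_s$ and $\delta>0$. Let $\ct$ be the set of stopping times $T$ with $s\leq T\leq t+\delta$ and
\[
 \bbe(Z_T;F)\leq\bbe(Z_s;F)+\delta\sum_{k\geq1}2^{-k}\,\bbp(R_k<T).
\]
It contains the constant $s$. By (i) and Fatou's lemma it is closed under increasing limits. Choose an increasing sequence $(T_n)$ in $\ct$ with
\[
 \bbe T_{n+1}\geq\sup\{\bbe T':T'\in\ct,\ T'\geq T_n\}-1/n .
\]
Its limit $T$ is maximal: if $T'\in\ct$ and $T'\geq T$, then $T'=T$ a.s.

Suppose that $E:=\{T=R_k<t\}$ has positive probability for some $k$. Replace $T$ by $T+\varepsilon1_E$ with $0<\varepsilon<\delta$. The right-hand side of the defining inequality increases by at least $\delta2^{-k}\bbp(E)$, while the change of the left-hand side tends to zero with $\varepsilon$. This contradicts maximality.

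So on $\{T<t\}$ we have $T\neq R_k$ for all $k$, a.s. Let $T'$ be given by (ii). The time equal to $T'$ on $\{T<t\}$ and to $T$ elsewhere belongs to $\ct$. By maximality, $\bbp(T<t)=0$. We have thus found $T$ with $t\leq T\leq t+\delta$ and $\bbe(Z_T;F)\leq\bbe(Z_s;F)+\delta$. Let $\delta\downarrow0$.
\end{proof}

From now on $X$ is a Hunt process, and we work under a fixed $\bbp=\bbp^x$. For $\xi\in\bbq^d$ and $\theta\in\{1,-1,i,-i\}$ put
\[
 u:=2+\re(\theta e_\xi)\ \text{ on }\bbr^d\cup\{\Delta\},\qquad u(\infty):=0 .
\]
Thus $1\leq u(X)\leq3$ on $\rosi0\zi$.

Suppose for the moment that $X$ is a generalized semimartingale. By quasi-left continuity, neither $\widehat X$ nor $L$ jumps at predictable times, so $V$ is continuous (\cite[I.2.35 and II.2.9]{js}). Let $\Gamma$ be a continuous adapted increasing process on $\rosi0\zi$. Lemma \ref{lem:mart} and integration by parts give
\begin{equation}\label{parts}
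 d\big(e^{-\Gamma}u(X)\big)=e^{-\Gamma}\Big(d\re(\theta M)-\re\big(\theta Y_-\phi(\xi)\big)\,dV-u(X)\,d\Gamma\Big).
\end{equation}
Moreover, by \eqref{ident} and \eqref{bounds},
\begin{equation}\label{integ}
 \int_0^t\lp(X_s,\xi)\,ds\leq c_{\norm\xi}V_t<\infty\qquad\text{for }t<\zi .
\end{equation}

\begin{lemma}\label{lem:super}
Let $X$ be a Hunt process and $\xi\in\bbq^d$. Suppose that a.s.\ $\int_0^t\lp(X_s,\xi)\,ds<\infty$ for all $t<\zi$. Then there is a Borel function $H\geq0$ such that $I_t:=\int_0^tH(X_s)\,ds$ is finite for $t<\zi$, and such that $Z:=e^{-\Gamma}u(X)$, taken to be zero from $\zi$ on, is a supermartingale for all four $\theta$ in each of the following cases.
\begin{enumerate}
\item[(A)] $S$ is semipolar and $\Gamma=I$.
\item[(B)] $X$ is a generalized semimartingale, $O\subseteq\bbr^d$ is open with $S\subseteq O$, and $\Gamma=I+c_{\norm\xi}1_O(X)\bullet V$.
\end{enumerate}
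\end{lemma}

\begin{proof}
\emph{Step 1: a lower semicontinuous majorant.} Let $g:=\lp(\cdot,\xi)$ on $\bbr^d\setminus S$ and $g:=0$ on $S$. Put
\[
 w_s:=\exp\Big(-s-\int_0^sg(X_r)\,dr\Big),\qquad\mu(F):=\bbe\int_0^\zeta w_s1_F(X_s)\,ds .
\]
Then $\int(1+g)\,d\mu\leq1$. Choose open sets $O_k\supseteq\{g\geq k\}$ with $\mu(O_k)\leq\mu(g\geq k)+2^{-k}$, and put $H:=1+\sum_{k\geq1}1_{O_k}$ on $\bbr^d$. This function is lower semicontinuous, and it satisfies $H>g$ and $\int H\,d\mu\leq2$. Since $w$ is pathwise bounded away from zero on $[0,t]$ for $t<\zi$, the process $I$ is a.s.\ finite on $\rosi0\zi$.

It follows that $Z$ is right-continuous, with values in $[0,3]$. Let $T_n\uparrow T$ be bounded stopping times. On $\{T<\zi\}$ we have $Z_{T_n}\to Z_T$ by quasi-left continuity, and on the complement $Z_T=0$. So condition (i) of Lemma \ref{lem:dini} holds.

\emph{Step 2: one step from a point outside $S$.} Let $y\in\bbr^d\setminus S$ and $\rho_h:=h\wedge\sigma_{B_1(y)}$. Under $\bbp^y$ we have $0<\rho_h<\zi$, and hence $u(X_{\rho_h})\geq1$. Therefore
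\begin{equation}\label{step}
 \bbe^y\big(e^{-I_{\rho_h}}u(X_{\rho_h})\big)-u(y)\leq h\,\big|\lambda_h^{B_1(y)}(\bbp^y,\xi)\big|-\bbe^y\big(1-e^{-I_{\rho_h}}\big).
\end{equation}
Right-continuity of the paths, lower semicontinuity of $H$ and Fatou's lemma give
\[
 \liminf_{h\downarrow0}\frac1h\,\bbe^y\big(1-e^{-I_{\rho_h}}\big)\geq H(y)>\lp(y,\xi).
\]
So for each $\delta>0$ there is a rational $h\in\,]0,\delta[$ for which the left-hand side of \eqref{step} is nonpositive. Let $h(y)$ be the first such number in a fixed enumeration. It is a Borel function of $y$.

\emph{Step 3: verification of condition (ii).} Let $T$ be a bounded stopping time. We define $T'$ separately on three events in $\cf_T$.

On $\{T\geq\zeta\}$ the process $Z$ is constant from $T$ on, and we take $T':=T+\delta$.

On $\{X_T\in\bbr^d\setminus S\}$ take
\[
 T':=\big(T+h(X_T)\big)\wedge\inf\{s\geq T:X_s\notin B_1(X_T)\}>T .
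\]
Since $\Gamma-I$ is increasing, Step 2 and the strong Markov property give $\bbe(Z_{T'}\mid\cf_T)\leq Z_T$.

There remains the event $\{X_T\in S\}$. In case (A) take $T':=T$, and let $(R_k)$ exhaust the visits to $S$. In case (B) take all $R_k=\infty$ and
\[
 T':=(T+\delta)\wedge\inf\{s\geq T:X_s\notin O\}>T .
\]
Put $J:=c_{\norm\xi}V$ and $\widetilde Z:=e^{-J}u(X)$, again zero from $\zi$ on. We have $\abs{\phi(\xi)}\leq c_{\norm\xi}$ and $u(X)\geq1$ before $\zi$. So \eqref{parts}, with $J$ in place of $\Gamma$, shows that each $\widetilde Z^{\tau_n}$ is a bounded nonnegative supermartingale. The same is then true of $\widetilde Z1_{\rosi0{\tau_n}}$ and of its increasing limit $\widetilde Z$.

Since $X\in O$ on $[T,T'[$ and $V$ is continuous, we have $\Gamma_{T'}-\Gamma_T\geq J_{T'}-J_T$ whenever $T'<\zi$. Hence $Z_{T'}\leq e^{J_T-\Gamma_T}\widetilde Z_{T'}$, and optional sampling yields
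\[
 \bbe(Z_{T'}\mid\cf_T)\leq e^{J_T-\Gamma_T}\widetilde Z_T=Z_T .
\]
Lemma \ref{lem:dini} now applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $O\supseteq S$ be open and $\xi\in\bbq^d$. By \eqref{integ}, case (B) of Lemma \ref{lem:super} applies. The predictable finite variation part of a supermartingale is decreasing, so \eqref{parts} gives
\[
 -\re\big(\theta Y_-\phi(\xi)\big)\,dV\leq3\,d\Gamma\qquad\text{for }\theta=\pm1,\pm i.
\]
Since $\abs{Y_-}=1$ holds $dV$-a.e., we conclude that
\[
 \abs{\phi_t(\xi)}\,dV_t\leq6H(X_t)\,dt+6c_{\norm\xi}1_O(X_t)\,dV_t .
\]
The right-hand side gives no mass to $\Lambda\cap\{X\notin O\}$. So almost surely $\phi_t(\xi)=0$ for $1_{\{X_t\notin O\}}dV_t^\perp$-a.e.\ $t$, simultaneously for all $\xi\in\bbq^d$. But $\phi_t$ is continuous, and it is not identically zero because $\norm{\Theta_t}=1$. Therefore $1_{\{X\notin O\}}\bullet V^\perp=0$.

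It follows that the finite measure $F\mapsto\bbe\int_0^\zeta e^{-V_t}1_F(X_t)\,dV_t^\perp$ on $\bbr^d$ vanishes on every compact set disjoint from $S$. By inner regularity it vanishes on $\bbr^d\setminus S$. As $V$ is continuous and constant after $\zd$, this shows that $V^\perp=1_S(X)\bullet V^\perp$. Finally, $S$ is disjoint from $G$ and so has potential zero. Hence $1_S(X)\bullet V=V^\perp$. The remaining assertions follow from Theorem \ref{thm:markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is \eqref{integ}. Under (a), the process $V$ is continuous and $\{t:X_t\in S\}$ is countable. So $1_S(X)\bullet V=0$, and Theorem \ref{thm:singular} gives (b) with the stated differential characteristics.

Assume (c). By case (A) of Lemma \ref{lem:super}, $u(X)=e^{I}Z$ is a semimartingale on $\rosi0\zi$ for all $\theta$ and all $\xi\in\bbq^d$. Hence so is $e_\xi(X)$. The same holds for $e_\xi(\widehat X)$, because the difference $e_\xi(\widehat X)L$ is adapted and has finite variation.

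We finish as in the proof of \cite[II.2.42]{js}. Fix $n$ and $j$, and choose $f\in C^2(\bbr)$ with $f(\sin(z/n))=z$ for $\abs z\leq n$. The process $f(\sin(\widehat X^j/n))$, stopped at $\tau_n$, is a semimartingale and agrees with $\widehat X^j$ on $\rosi0{\tau_n}$. So it differs from $(\widehat X^j)^{\tau_n}$ by an adapted process which is zero before $\tau_n$ and constant from $\tau_n$ on. Thus $\widehat X^{\tau_n}$ is a semimartingale, which proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
If the differential characteristics are locally bounded, then \eqref{dynkin} gives $\lp(x,\xi)\leq\sup_{y\in B_1(x)}\abs{q(y,\xi)}$. This is locally bounded by \eqref{bounds}.

Conversely, let $\lp$ be locally bounded. Then $S$ is empty. Condition (c) of Theorem \ref{thm:converse} holds, because $\widehat X$ is bounded on $[0,t]$ for $t<\zi$. So $X$ is autonomous. Its differential characteristics vanish off $G$. At $x\in G$ their norm is at most $c\sup_{\norm\xi\leq1}\lp(x,\xi)$ by \eqref{bounds}.
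\end{proof}

\end{document}
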